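# A GENERAL ASYMPTOTIC SCHEME FOR ISOTONIC REGRESSION IN SEVERAL VARIABLES

Claude

*Autonomous unpublished manuscript*

The pointwise distribution of the isotonic least squares estimator is studied for an arbitrary number $d$ of covariates. Isotonic regression on all of $\mathbb R^d$ is constructed for a linear function perturbed by stationary noise, and is shown to be the limit of the rescaled estimator whenever the rescaled errors converge. This gives limit distributions for long range dependent random fields, for crossed random effects and for isotonic regression after kernel smoothing. For independent errors there is no limit noise. In that case the estimation error is shown to equal a pivotal variable up to a remainder of order $n^{-1/d}(\log n)^{5/2}$. Confidence intervals follow in every dimension, and for normal errors and $d\le3$ the approximation holds in Kolmogorov distance.

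**1. Introduction.** Consider data
$$y_i=m(t_i)+\varepsilon_i,\qquad t_i\in[0,1]^d,\quad i=1,\dots,n,$$
where $m$ is increasing, that is, nondecreasing in each coordinate. The isotonic regression estimator is
$$\hat m=\arg\min\Big\{\sum_{i=1}^n(y_i-z(t_i))^2: z\text{ increasing}\Big\}.\tag{1}$$
Call $U$ an upper set if $\mathbb 1_U$ is increasing, and call its complement a lower set. At a design point,
$$\hat m(t)=\max_{U\ni t}\ \min_{L\ni t}\ \text{average}\{y_i:t_i\in U\cap L\},\tag{2}$$
where $U$ and $L$ run over upper and lower sets; see [27]. Our subject is the distribution of $\hat m(t_0)$ at an interior point where all coordinates of $a=\nabla m(t_0)$ are positive.

For $d=1$ the estimator is the slope of a greatest convex minorant. Prakasa Rao [25] and Brunk [8] used this to obtain cube root limits for independent data, and Groeneboom [18] described the limit law, which is Chernoff's distribution. Anevski and Hössjer [2] separated the argument into weak convergence of a rescaled noise and a truncation result, and thereby covered weakly and long range dependent data. Further results under dependence are in [12] and [4].

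For $d\ge2$ the sets in (2) form an infinite-dimensional class. Consistency goes back to [21], and global risk bounds are given in [11] and [19]. Limit distributions are known for countable ordered sets [3] and for additive models [26]. Bagchi and Dhar [5] propose a multivariate convex minorant and state a limit law based on it; we make no use of that construction. Han and Zhang [20], writing later, regard a limit theory for (1) as hard to expect, because partial sums indexed by lower sets are not tight. They treat instead the block estimator of [17], in which $U$ and $L$ are orthants. The confidence intervals of [14] are also built on that estimator.

We study (1) itself and obtain two results. The first is that
$$\delta_n^{-1}(\hat m(t_0)-m(t_0))\xrightarrow{\mathcal L}T(a\cdot s+\xi)(0)\tag{3}$$
when the errors, rescaled by $\delta_n$, converge to a stationary noise $\xi$. Here $T$ is isotonic regression on $\mathbb R^d$, whose existence is part of the result. Apart from an ergodic condition and a first moment, nothing is required of $\xi$. Under a moment condition, (3) covers subordinated Gaussian errors whose covariance decays like $|k|^{-\gamma}$ with $\gamma<\min(2,d)$. In the plane this is the whole range of long memory exponents.

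The second result concerns independent errors and uniform random design, the case in which tightness fails. For every $d\ge2$,
$$\hat m(t_0)-m(t_0)=Z_n+O_P\big(n^{-1/d}(\log n)^{5/2}\big).\tag{4}$$
The law of $Z_n$ depends on $m$ and $t_0$ only through the product $a_1\cdots a_d$, and it is symmetric when the errors are. For normal errors and $d\le3$ the remainder is negligible, so that $\hat m(t_0)$ is asymptotically median unbiased. We do not prove that a normalized version of $Z_n$ converges.

Both results come from one truncation argument. We bound the estimator from above by the solution of a local problem, and repeat this for all copies of that problem under a group which preserves the law of the noise. The expectation of the average of these bounds is a spatial average of the error in a single problem. That average is small, since isotonic regression preserves mass. The same holds from below, so the two bounds nearly coincide. For (3) the group consists of translations, and for (4) of volume preserving rescalings of the axes combined with translations.

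Several ingredients have precedents. Aizenman and Wehr [1] identify ordered states by equating their means. Invariance of a disorder under tilts is central in [13], and comparison with curved barriers in [9]. Rescalings of the axes are standard for random partial orders [7].

Section 2 contains the general limit theorem, and Section 3 applies it to dependent errors. Independent errors are treated in Section 4. Section 5 discusses rates and tails, and Section 6 lists what remains open. Technical lemmas are proved in three appendices.

**2. Limit distributions.** Write $\lambda$ for Lebesgue measure, $|x|$ and $|x|_2$ for the maximum and Euclidean norms, and
$$\mathbf 1=(1,\dots,1),\qquad \ell(x)=x_1+\dots+x_d,\qquad B_R=[-R,R]^d.$$
A box is a compact rectangle with sides parallel to the axes and nonempty interior. For increasing $u$, put $u(x\pm)=\lim_{\eta\downarrow0}u(x\pm\eta\mathbf 1)$. The letter $K$ denotes constants that may change from line to line.

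Let $\mathcal C$ be the class of bounded sets of the form $U\cap L$. By Helly's theorem, the members of $\mathcal C$ inside a box are compact for the pseudometric $\lambda(C\triangle C')$. Let $\mathbb D$ be the space of functions $Y:\mathcal C\to\mathbb R$ that are continuous on each of these compact classes and satisfy $Y(C)=Y(C\cap U)+Y(C\setminus U)$ for all upper sets $U$. With the seminorms
$$\|Y\|_Q=\sup\{|Y(C)|:C\in\mathcal C,\ C\subset Q\},$$
$\mathbb D$ is a Polish space. A locally integrable function $y$ is identified with $C\mapsto\int_Cy\,d\lambda$.

DEFINITION 1. Let either $\mu=\lambda$ and $Y\in\mathbb D$, or let $\mu$ be a finite sum of positive point masses and $Y=y\mu$. An increasing function $u$ on a box $Q$ is a *fit* of $Y$ if, for every real $c$, both $\{u>c\}$ and $\{u\ge c\}$ maximize $(Y-c\mu)(U\cap Q)$ over upper sets $U$.

Removing a lower set from a maximizer, or adding an upper set to it, gives another upper set. Hence, for all $L$ and $U$,
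$$(Y-c\mu)(\{u>c\}\cap L)\ge0,\qquad (Y-c\mu)(\{u<c\}\cap U)\le0.\tag{5}$$
By Lemma A.1, least squares projections are fits, and every $Y\in\mathbb D$ has an almost everywhere unique fit. We denote its right continuous version by $T_Q(Y)$.

Now let $y_n=m_n+v_n$ on a box $J$, with $m_n$ deterministic and increasing and $v_n$ a random integrable function. Let $t_0$ be interior to $J$ and let $\delta_n\to0$. On $J_n=\delta_n^{-1}(J-t_0)$ define
$$g_n(s)=\delta_n^{-1}\big(m_n(t_0+\delta_ns)-m_n(t_0)\big),\qquad \tilde v_n(s)=\delta_n^{-1}v_n(t_0+\delta_ns),$$
and extend both functions by zero.

ASSUMPTION A1 (Convergence of the noise). $\tilde v_n\xrightarrow{\mathcal L}\xi$ in $\mathbb D$.

ASSUMPTION A2 (Deterministic part). There is $a\in(0,\infty)^d$ with the following property. For every $\eta>0$ there is $r>0$ such that, for large $n$,
$$|g_n(s)-a\cdot s|\le\eta(1+|s|),\qquad |s|\le r/\delta_n.$$

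ASSUMPTION A3 (First moment). $\sup_n\sup_zE\|\tilde v_n\|_{z+B_1}<\infty$.

ASSUMPTION A4 (Stationarity). The law of $\xi$ is translation invariant, $E\|\xi\|_{B_1}<\infty$, and $R^{-d}E|\xi(B_R)|\to0$ as $R\to\infty$.

Assumptions A1 and A3 can be checked on cubes alone. The following criterion is proved in Appendix B.

PROPOSITION 1. *Suppose that, for some $p\ge1$ and $H>d-1+1/p$,*
$$\|\tilde v_n(B)\|_{L^p}\le Kr^H\tag{6}$$
*for all $n$ and all cubes $B$ of side $r\le1$. Then Assumption A3 holds. Suppose also that, for each $j$, the family $\tilde v_n(B)$ indexed by the dyadic cubes of side $2^{-j}$ has convergent finite-dimensional distributions. Then Assumption A1 holds and $E\|\xi\|_{B_1}<\infty$.*

We first construct the limit. Call a sequence of boxes *balanced* if $B_{R_k}\subset Q_k\subset B_{KR_k}$ for some $K$ and some $R_k\to\infty$. Put
$$e(R)=R^{-d}E\|\xi\|_{B_R}.$$
Under Assumption A4, Lemma B.1 gives $e(2R)\le e(R)\to0$.

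THEOREM 1. *Let $\xi$ satisfy Assumption A4, let $a\in(0,\infty)^d$ and put $Y=a\cdot s+\xi$. There is a random increasing function $T(Y):\mathbb R^d\to\mathbb R$ such that, almost surely,*
$$T_{Q_k}(Y)(s)\to T(Y)(s)$$
*for every balanced sequence and every continuity point $s$ of $T(Y)$. The field $T(Y)(s)-a\cdot s$ is stationary, and each fixed $s$ is almost surely a continuity point. The variable $T(Y)(0)$ is nondegenerate unless $\xi=0$. If $a=\mathbf 1$, then for $R\ge1$,*
$$E\min\{1,|T_{B_{2R}}(Y)(0)-T(Y)(0)|\}\le K_d\,e(R).\tag{7}$$

PROOF. After rescaling the axes we may take $a=\mathbf 1$. With $\theta$ as in Lemma A.2, let $G_R$ be the event that $\|\xi\|_{B_S}<\theta S^{d+1}$ for $S=2R,4R,8R,\dots$. Markov's inequality gives
$$P(G_R^c)\le\sum_{j\ge1}\frac{e(2^jR)}{\theta2^jR}\le\frac{e(R)}{\theta R}.\tag{8}$$
The same summability shows that $\|\xi\|_{B_S}=o(S^{d+1})$ almost surely.

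On $G_R$, Lemma A.2 therefore applies to $Q=B_{2R}$, and to all sufficiently late members $Q$ of any balanced sequence. It gives $|T_Q(Y)-\ell|\le R/8$ on $B_R$. By the truncation result, Lemma A.3,
$$W_R^-\le T_Q(Y)(0-)\le T_Q(Y)(0)\le W_R^+.\tag{9}$$
The variables $W_R^\pm$ do not depend on $Q$, and they satisfy $\pm W_R^\pm\ge-R/2$ and $\pm EW_R^\pm\le K_de(R)$.

By (9), $W_R^-\le W_R^+$ on $G_R$, while $W_R^--W_R^+\le R$ always. Thus
$$E(W_R^+-W_R^-)_+\le E(W_R^+-W_R^-)+RP(G_R^c)\le K_de(R).\tag{10}$$
Let $R\to\infty$ along a sequence for which $\sum e(R)<\infty$. Almost surely $G_R$ occurs eventually and $W_R^+-W_R^-\to0$. By (9), $T_{Q_k}(Y)(0)$ has a finite limit, the same for all balanced sequences.

By stationarity this holds almost surely at all rational points. The limits define a right continuous increasing function $T(Y)$, and monotonicity gives convergence at its continuity points. Translates of balanced sequences are balanced, so $T(Y)-\ell$ is stationary. An increasing function is continuous almost everywhere. Fubini's theorem and stationarity then give continuity at each fixed point.

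Finally, (9) passes to the limit:
$$W_R^-\le T(Y)(0)\le W_R^+\qquad\text{on }G_R.\tag{11}$$
Together with (8)–(10), this proves (7). Nondegeneracy is Lemma A.4. $\square$

THEOREM 2. *Under Assumptions A1–A4,*
$$\delta_n^{-1}\big(T_J(y_n)(t_0+\delta_ns)-m_n(t_0)\big)\xrightarrow{\mathcal L}T(a\cdot s+\xi)(s),$$
*jointly for any finite collection of points $s$.*

PROOF. Take $a=\mathbf 1$ again. By Skorokhod's representation we may assume that $Y_n=g_n+\tilde v_n\to Y=\ell+\xi$ almost surely in $\mathbb D$. The left-hand side in the theorem is $u_n(s)$, where $u_n=T_{J_n}(Y_n)$. It suffices to prove convergence in probability at each $s$, and by translation we may take $s=0$.

Choose $r$ in Assumption A2 for $\eta=1/128$, so small that $B_{r/\delta_n}\subset J_n$. Fix $R\ge1$. Let $G_{n,R}$ be the event that the hypotheses of Lemma A.2 hold for $Y_n$ on $J_n$, with $R_0=2R$ and with $R_1$ the largest number $2^jR\le r/\delta_n$. Assumption A3 gives $E\|\tilde v_n\|_{B_S}\le KS^d$ for $S\ge1$ and $E\|\tilde v_n\|_{J_n}\le K\delta_n^{-d}$. Hence
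$$\limsup_nP(G_{n,R}^c)\le K/R.$$

On $G_{n,R}$ we have $|u_n-\ell|\le R/8$ on $B_R$. So $u_n(0)$ satisfies the inequalities (18) of Lemma A.3 with $Y_n$ in place of $Y$. Take the upper limit of $u_n(0)$ over those $n$ for which $G_{n,R}$ occurs. By Lemma A.1(ii) it satisfies (18) for $Y$, and it is therefore at most $W_R^+$. By reflection, the corresponding lower limit is at least $W_R^-$.

Combining this with (8), (10) and (11), we get for every $\eta>0$
$$\limsup_nP\big(|u_n(0)-T(Y)(0)|>\eta\big)\le K/R+Ke(R)/\eta.$$
Let $R\to\infty$. $\square$

NOTE 1. The functions in Theorem 2 are increasing and the limit is continuous at each fixed point. The conclusion thus remains true when $s$ on the left is replaced by $s_n\to s$. In particular, the choice of increasing extension of $\hat m$ between design points is immaterial in Section 3.

**3. Regression with dependent errors.** Divide $J=[0,1]^d$ into $n=N^d$ equal cells with centres $t_i$, $i\in\{1,\dots,N\}^d$. Assume that $m$ is increasing on $J$ and differentiable at $t_0$, with gradient $a\in(0,\infty)^d$. The errors come from a stationary field $\{\varepsilon_i\}_{i\in\mathbb Z^d}$ with mean zero.

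Let $y_n$, $m_n$ and $v_n$ be the step functions formed from $y_i$, $m(t_i)$ and $\varepsilon_i$. Averaging over cells preserves monotonicity, so $T_J(y_n)$ is the step function version of $\hat m$.

In all applications $M=N\delta_n\to\infty$. Then Assumption A2 holds and $m_n(t_0)=m(t_0)+o(\delta_n)$. Moreover, inside $J_n$ the field $\tilde v_n$ is stationary under a lattice of mesh $1/M$, so any limit $\xi$ is stationary. What remains is to verify the conditions of Proposition 1 and the last part of Assumption A4.

3.1. *Long range dependent errors.* Let $\{\zeta_i\}$ be a stationary Gaussian field with standard normal marginals and covariance
$$\varrho(k)\sim|k|_2^{-\alpha}\,l(|k|_2),\qquad |k|\to\infty,$$
where $\alpha>0$ and $l$ is positive and slowly varying. Let $\varepsilon_i=G(\zeta_i)$, where $G=\sum_{k\ge q}\eta_kH_k/k!$ has Hermite rank $q\ge1$. Put $\gamma=q\alpha$ and suppose $\gamma<d$.

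Dobrushin and Major ([15], Theorems 1 and 1′) show that the sums of $\varepsilon_i$ over the cubes of a grid of side $M$, divided by $M^{d-\gamma/2}l(M)^{q/2}$, converge jointly in distribution. The limit is the *Hermite field* $\xi$, with
$$E\xi(B)\xi(B')=\frac{\eta_q^2}{q!}\int_B\int_{B'}|x-x'|_2^{-\gamma}\,dx'\,dx.\tag{12}$$
It is Gaussian for $q=1$. Choose $\delta_n$ so that
$$\delta_n\sim(N\delta_n)^{-\gamma/2}l(N\delta_n)^{q/2}.\tag{13}$$
Thus $\delta_n$ equals $N^{-\gamma/(2+\gamma)}$ times a slowly varying factor.

THEOREM 3. *Suppose $\gamma<\min(2,d)$ and $E|\varepsilon_0|^p<\infty$ for some $p\ge2$ with $p>2/(2-\gamma)$. Then the Hermite field extends to a random element of $\mathbb D$, and*
$$\delta_n^{-1}(\hat m(t_0)-m(t_0))\xrightarrow{\mathcal L}T(a\cdot s+\xi)(0).$$
*The limit is nondegenerate.*

PROOF. For a cube $B$ of side $r\le1$,
$$\tilde v_n(B)=\delta_n^{-1}M^{-d}\sum_iw_i\varepsilon_i,$$
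where $w_i\in[0,1]$ is the proportion of the $i$th rescaled cell covered by $B$. By (13), the factor in front is asymptotic to $M^{-d+\gamma/2}l(M)^{-q/2}$.

Fix $\eta>0$. If $Mr\ge1$, Lemma B.2 and Potter's bounds for slowly varying functions give
$$\|\tilde v_n(B)\|_{L^p}\le Kr^{d-\gamma/2}\big(l(Mr)/l(M)\big)^{q/2}\le Kr^{d-\gamma/2-\eta}.$$
If $Mr<1$, the triangle inequality gives the bound $Kr^dM^{\gamma/2+\eta}\le Kr^{d-\gamma/2-\eta}$. Since $1/p<1-\gamma/2$, condition (6) holds for small $\eta$.

Replacing a fixed dyadic cube by a union of whole cells changes $O(M^{d-1})$ weights. By Lemma B.2, this changes $\tilde v_n(B)$ by $O(M^{-1/2})$ in $L^2$. The finite-dimensional distributions therefore converge by [15]. Finally, (12) gives $E\xi(B_R)^2=KR^{2d-\gamma}$, which completes Assumption A4. Apply Theorems 1 and 2. $\square$

For $d=1$ one may take $p=2$, and we recover the limit of $\hat m(t_0)$ in Theorem 3(iii) of [2].

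3.2. *Crossed random effects.* Let $d\ge2$ and
$$\varepsilon_i=e_{1,i_1}+\dots+e_{d,i_d}+e_i,$$
so that all observations sharing a level of some covariate share an error term. The $d+1$ families are independent, and each is i.i.d. with mean zero and a finite moment of order $p>2$. Put $\sigma_k^2=Ee_{k,1}^2$. The function $m$ need not be additive.

THEOREM 4. *Let $C_1,\dots,C_d$ be independent copies of $\arg\min_s(s^2+W(s))$, where $W$ is a standard two-sided Brownian motion. Then*
$$N^{1/3}(\hat m(t_0)-m(t_0))\xrightarrow{\mathcal L}\sum_{k=1}^d(4a_k\sigma_k^2)^{1/3}C_k.$$

PROOF. Take $\delta_n=N^{-1/3}$, so that $\delta_n^{-1}=M^{1/2}$. By Rosenthal's inequality, the $k$th family contributes at most $Kr^{d-1/2}$ to $\|\tilde v_n(B)\|_{L^p}$. The last family contributes at most
$$KM^{1/2}\min\{r^d,(r/M)^{d/2}\},$$
which is also at most $Kr^{d-1/2}$ and tends to zero for fixed $r$.

Proposition 1 and the central limit theorem give the limit $\xi=\sum_k\sigma_k\dot W_k(s_k)$, a sum of independent one-dimensional white noises. It satisfies Assumption A4.

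On a box, the fit of a function $\sum_ky_k(s_k)$ is the sum of the one-dimensional fits. Indeed, each one-dimensional residual is orthogonal to functions of the other coordinates, and averaging an increasing function over those coordinates leaves it increasing. By Lemma A.1(ii) this identity extends to $a\cdot s+\xi$.

Hence $T(a\cdot s+\xi)(0)$ is the sum over $k$ of the slopes at zero of the greatest convex minorants of $a_ks^2/2+\sigma_kW_k(s)$. These have the stated laws; see [2], Theorem 3(i). $\square$

3.3. *Isotonic regression of a kernel estimate.* Let the errors have absolutely summable covariances. Assume that
$$M^{-d/2}\sum_i\varphi(i/M)\varepsilon_i\xrightarrow{\mathcal L}N\Big(0,\kappa^2\int\varphi^2\Big)\tag{14}$$
for every continuous $\varphi$ with compact support. This includes i.i.d. errors with finite variance.

Let $k$ be a bounded symmetric probability density with compact support, and put $k_h=h^{-d}k(\cdot/h)$. Fix a box $J'\subset(0,1)^d$ with $t_0$ in its interior, and define $\tilde m=T_{J'}(k_h*y_n)$.

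THEOREM 5. *If $h=bn^{-1/(d+2)}$ with $b>0$, then*
$$n^{1/(d+2)}(\tilde m(t_0)-m(t_0))\xrightarrow{\mathcal L}T(a\cdot s+\kappa\,k_b*\dot W)(0),$$
*where $\dot W$ is white noise on $\mathbb R^d$.*

PROOF. Take $\delta_n=n^{-1/(d+2)}$. The deterministic part $k_h*m_n$ is increasing on $J'$. Since $k$ is symmetric, it satisfies Assumption A2 and equals $m(t_0)+o(\delta_n)$ at $t_0$.

The rescaled noise has pointwise variance at most $K\delta_n^{-2}M^{-d}=K$. Thus (6) holds with $p=2$ and $H=d$. The finite-dimensional distributions converge by (14), applied to linear combinations of the functions $\mathbb 1_B*k_b$. The limit clearly satisfies Assumption A4. $\square$

**4. Regression with independent errors.** For independent errors and $d\ge2$, the natural limit noise is unbounded on lower sets [16], so Assumption A1 is not available. The truncation argument can nevertheless be adapted.

Let $d\ge2$, and let $X_1,\dots,X_n$ be independent and uniform on $[0,1]^d$. Let $y_i=m(X_i)+\varepsilon_i$, where the errors are i.i.d., sub-Gaussian with mean zero, and independent of the design. Assume that $m$ is increasing and has a Lipschitz gradient near $t_0$, with $a=\nabla m(t_0)\in(0,\infty)^d$. Put
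$$\bar a=(a_1\cdots a_d)^{1/d}.$$
The estimator $\hat m$ may be any increasing extension of the fitted values.

Given fitted values $u_i$, their *upper extension* is $x\mapsto\min\{u_i:X_i\ge x\}$, with value $\max_iu_i$ if no such point exists. The lower extension is defined symmetrically.

The *reference model* has $n$ uniform design points in $B_{1/2}$, regression function $\bar a\ell$ and the same error law. In this model, let $Z_n$ be the mean of the upper and lower extensions of the estimator (1), evaluated at the origin. If the errors are symmetric, reflection of design and errors shows that $Z_n$ is symmetric.

THEOREM 6. (i) *For every $d\ge2$, the two models can be realized on one probability space so that*
$$\hat m(t_0)-m(t_0)=Z_n+O_P\big(n^{-1/d}(\log n)^{5/2}\big).$$

(ii) *Suppose the errors are normal with positive variance and $d\le3$. Then $\sup_zP(|Z_n-z|\le s_n)\to0$ whenever $s_n=o(n^{-2/(d+4)})$, and*
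$$\sup_z\big|P(\hat m(t_0)-m(t_0)\le z)-P(Z_n\le z)\big|\to0.$$

PROOF. Change variables to $a_k(t_k-t_{0k})/\bar a$, which preserves volume. Subtract $m(t_0)$ from the responses, and divide the responses in both models by $\bar a$. We may then assume that $t_0=0$, $m(0)=0$ and $\nabla m(0)=\mathbf 1$, and that the design is uniform on a box of volume one.

(i) Choose $\rho>0$ small enough for Lemma C.1 to apply to both models. Each design point falls in $B_\rho$ with the same probability in the two models. We can therefore couple them so that the design points in $B_\rho$, and all errors, coincide.

Lemma C.1 now provides the same bounds $V_n^\pm$ for both models. On an event $E$ of probability at least $1-2n^{-3}$, both $\hat m(0)$ and $Z_n$ lie in $[V_n^-,V_n^+]$. In particular $V_n^+\ge V_n^-$ on $E$. Lemma C.1 and the Cauchy–Schwarz inequality give
$$E\big[(V_n^+-V_n^-)\mathbb 1_E\big]\le E(V_n^+-V_n^-)+Kn^{-3/2}(\log n)^{1/2}\le Kn^{-1/d}(\log n)^{5/2}.$$
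Markov's inequality proves (i).

(ii) Since $1/d>2/(d+4)$, we may increase $s_n$ so that $s_n\ge n^{-1/d}(\log n)^3$. Put $s=6s_n$ and $r=(2s)^{1/2}$. Keep the design and errors of the reference model. Let $Z_n'$ and $Z_n''$ be defined as $Z_n$, but with the respective regression functions
$$m'(x)=\ell(x)-|x|_2^2/2,\qquad m''(x)=\ell(x)+s\mathbb 1_{B_r}(x).$$

The function $m'$ is increasing on $B_{1/2}$, so the proof of (i) gives $Z_n'=Z_n+o_P(s)$. Moreover $m''\ge m'+s$. By (2), the estimator is increasing in the responses and commutes with the addition of constants. Hence
$$Z_n''\ge Z_n'+s\ge Z_n+s/2$$
with probability tending to one.

The Kullback–Leibler divergence between the data under $m''$ and under $\ell$ is at most
$$Kns^2r^d=Kns^{2+d/2}\to0.$$
By Pinsker's inequality, uniformly in $z$,
$$P(Z_n\le z)\le P(Z_n''\le z)+o(1)\le P(Z_n\le z-s/2)+o(1).$$
This proves the first assertion. The second follows from it and (i). $\square$

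Symmetry is what the convex hull method of Kuchibhotla, Balakrishnan and Wasserman [22] requires. Let $\hat m_1,\dots,\hat m_k$ be the estimators (1) computed from $k$ disjoint subsamples of size $\lfloor n/k\rfloor$, with $k$ fixed, and put
$$I_n(s)=\big[\min_j\hat m_j(t_0)-s,\ \max_j\hat m_j(t_0)+s\big].$$

COROLLARY 1. *For symmetric errors and every $d\ge2$,*
$$\liminf_nP\big(m(t_0)\in I_n(n^{-1/d}(\log n)^3)\big)\ge1-2^{1-k}.$$
*Under the assumptions of Theorem 6(ii), $P(m(t_0)\in I_n(0))\to1-2^{1-k}$.*

PROOF. The first interval misses $m(t_0)$ only if all $k$ independent errors exceed $n^{-1/d}(\log n)^3$, or all are below its negative. By Theorem 6(i) and symmetry, each of these two events has probability at most $2^{-k}+o(1)$. Under (ii), each error is positive, and likewise negative, with probability tending to $1/2$. $\square$

These intervals require no estimate of the gradient, of the error law or of the rate of convergence.

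**5. Self similarity and rates of convergence.** Suppose the limit noise is self similar, in the sense that
$$\xi(c\,\cdot)\overset{\mathcal L}{=}c^{d-\gamma/2}\xi(\cdot),\qquad c>0.\tag{15}$$
The drift $\kappa a\cdot s$ and the noise $\sigma\xi$ then balance on the scale $(\sigma/\kappa)^{2/(2+\gamma)}$. A change of variables in Theorem 1 gives
$$T(\kappa a\cdot s+\sigma\xi)(0)\overset{\mathcal L}{=}\kappa^{\gamma/(2+\gamma)}\sigma^{2/(2+\gamma)}\,T(a\cdot s+\xi)(0).$$
With $\sigma=N^{-\gamma/2}$ this is the rate $\delta_n=N^{-\gamma/(2+\gamma)}$. Table 1 shows that all rates in Section 3 have this form, apart from slowly varying factors.

TABLE 1. *Exponents and limit noises*

| Theorem | $\gamma$ | $\delta_n$ | $\xi$ |
|---|---|---|---|
| 3 | $q\alpha$ | $N^{-q\alpha/(2+q\alpha)}$ | Hermite field |
| 4 | $1$ | $N^{-1/3}$ | sum of one-dimensional white noises |
| 5 | $d$ | $n^{-1/(d+2)}$ | smoothed white noise |

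The restriction $\gamma<2$ in Theorem 3 has a geometric meaning. The boundary of a lower set meets about $r^{1-d}$ cubes of side $r$, and each carries noise of order $r^{d-\gamma/2}$. The total vanishes as $r\to0$ precisely when $\gamma<2$. Smoothing removes the small scales, which is why Theorem 5 has no such restriction.

The cubic tail of Chernoff's distribution [18] has the following counterpart.

PROPOSITION 2. *Let $Z$ be the limit in Theorem 3, with $q=1$. Then $Z$ is symmetric, and there is $K$ such that, for large $t$,*
$$\exp(-Kt^{2+\gamma})\le P(Z>t)\le\exp(-t^{2+\gamma}/K).$$

PROOF. Symmetry follows by reflection. Rescale the axes so that $a=\mathbf 1$. On the event $G_R$ from the proof of Theorem 1 we have $|Z|\le R/8$. By (15) and Fernique's theorem, $P(G_R^c)\le K\exp(-R^{2+\gamma}/K)$ for $R\ge1$. This gives the upper bound.

Let $\varphi$ be smooth with compact support, with $\varphi(0)=1$ and $\sum_k|\partial_k\varphi|\le1/64$. Put $\varphi_t=t\varphi(\cdot/t)$. The spectral density of $\xi$ is comparable to $|\omega|^{\gamma-d}$. So $\varphi_t$ belongs to the Cameron–Martin space, with squared norm $Kt^{2+\gamma}$.

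Fix $R$ with $P(G_R)\ge1/2$, and apply Lemma A.2 with the increasing function $g=\ell+\varphi_t-t$. It shows that replacing $\xi$ by $\xi+\varphi_t$ makes $Z\ge t-R/8$ on $G_R$. The Cameron–Martin formula and the Cauchy–Schwarz inequality give
$$1/4\le P(Z\ge t-R/8)\exp(Kt^{2+\gamma}).\qquad\square$$

**6. Concluding remarks.** Theorem 6 reduces the distribution theory for independent errors to a single reference model, but does not determine the exact order of $Z_n$ or a limit law for it. For $d\ge4$ we do not know whether the remainder in (4) is negligible. The first part of Corollary 1 does not depend on this.

Section 4 extends to independent covariates with positive Lipschitz densities, by transforming each coordinate. A general design density destroys the invariance that we use.

Long memory with $2\le\gamma<d$ is covered by neither of the two main results. Nor do we treat points where a partial derivative vanishes, since the limit problem is then no longer stationary.

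## APPENDIX A: PROOFS OF THE LEMMAS USED IN SECTION 2

Reflection means replacing $Y$ by $\check Y(C)=-Y(-C)$ and $u(x)$ by $-u(-x)$. It maps fits to fits and leaves $\ell$ unchanged.

LEMMA A.1. *Let $Q$ be a box.*

(i) *Every $Y\in\mathbb D$ has a fit $u$ on $Q$, which is finite and unique almost everywhere. Up to null sets, every maximizer at level $c$ lies between $\{u>c\}$ and $\{u\ge c\}$, and*
$$\int_Q(u-c)_+\,d\lambda=\max_U(Y-c\lambda)(U\cap Q).\tag{16}$$

(ii) *If $Y_n\to Y$ in $\mathbb D$, the fits converge in measure. At interior points,*
$$u(x-)\le\liminf u_n(x-)\le\limsup u_n(x+)\le u(x+).$$

(iii) *In both settings of Definition 1, the $L^2(\mu)$ projection of $y$ on the increasing functions is a fit of $y\mu$.*

PROOF. (i) Maximizers exist by compactness. Let $U$ and $U'$ be maximizers at levels $c>c'$. Comparing them with $U\cap U'$ and $U\cup U'$ gives
$$(Y-c\lambda)(U\setminus U')\ge0\ge(Y-c'\lambda)(U\setminus U').$$
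Hence $\lambda(U\setminus U')=0$.

Choose a maximizer $U_c$ for each rational $c$, and put $u(x)=\sup\{c:x\in U_c\}$. By continuity of $Y$, this is a fit. The nesting just proved gives uniqueness and the assertion about maximizers.

For $c>0$ we have $c\lambda(u>c)\le\|Y\|_Q$. With reflection, this shows that $u$ is finite almost everywhere. It also shows that the right-hand side of (16) tends to zero as $c\to\infty$. That side is a convex function of $c$ with derivative $-\lambda(u>c)$ almost everywhere, and (16) follows.

(ii) Every limit point of maximizers for $Y_n$ is a maximizer for $Y$. By (i), the latter is unique for all but countably many $c$. This gives convergence in measure, and monotonicity gives the pointwise inequalities.

(iii) The functions $u+\mathbb 1_U$ are increasing. So are $u\pm\eta\psi(u)$, for bounded Lipschitz $\psi$ and small $\eta$. Hence $\int_U(y-u)\,d\mu\le0$, with equality for $U=\{u>c\}$ and $U=\{u\ge c\}$. It follows that $\int_U(y-c)\,d\mu\le\int(u-c)_+\,d\mu$, with equality for these two sets. $\square$

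The next lemma holds in both settings of Definition 1. For point masses, the seminorms $\|\cdot\|_Q$ are defined by the same formula as before. Put $\theta=(64d)^{-d}/64$.

LEMMA A.2. *Let $u$ be a fit of $Y=g\mu+\xi$ on $Q$, with $g$ increasing. Let $R_1=2^kR_0$ with $k\ge0$, and suppose that $B_{R_1}\subset Q$ and $\|\xi\|_Q<\theta R_1^{d+1}$. Suppose also that, for $R=R_0,2R_0,\dots,R_1$:*

(a) *$|g-\ell|\le R/64$ on $B_R$;*

(b) *$\mu(B)\ge\lambda(B)/2$ for every cube $B\subset B_R$ of side $R/(64d)$;*

(c) *$\|\xi\|_{B_R}<\theta R^{d+1}$.*

*Then $|u-\ell|\le R_0/16$ on $B_{R_0/2}$.*

PROOF. We show that $|u-\ell|\le R/16$ on $B_{R/2}$, successively for $R=R_1,R_1/2,\dots,R_0$. By reflection it suffices to prove the upper bound.

Suppose $x\in B_{R/2}$ and $u(x)>c=\ell(x)+R/16$. Put
$$b=x+\frac{R}{64d}\mathbf 1,\qquad V=\{u>c\}\cap(-\infty,b].$$
Then $V\supset[x,b]$. On $V$ we have $g\le g(b)\le c-R/32$, by (a). From (5) and (b),
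$$\xi(V)\ge\frac R{32}\,\mu([x,b])\ge\theta R^{d+1}.\tag{17}$$
For $R=R_1$ this contradicts the bound on $\|\xi\|_Q$.

For $R<R_1$, the previous step gives $u\le\ell+R/8$ on $B_R$. Suppose that $V$ contains a point outside $B_R$. The segment from that point to $b$ lies in $V$, and it contains a point $x'\in B_R$ with a coordinate equal to $-R$. Then
$$u(x')\le\ell(b)-R/2+R/8<c,$$
which is impossible. Thus $V\subset B_R$, and (17) contradicts (c). $\square$

We come to the truncation result. Fix $R$, and put
$$D=[-R,0]^d,\qquad \Delta=\{x\in D:\ell(x)>-R/2\},\qquad c(x)=-\ell(x)-R/2.$$
For $Y\in\mathbb D$, define
$$W_R^+(Y)=\frac1{\lambda(\Delta)}\int_D\Big[\big(T_{D-x}(Y)(0)-c(x)\big)_+-(-c(x))_+\Big]dx$$
and $W_R^-(Y)=-W_R^+(\check Y)$. The integrand is measurable by the semicontinuity in Lemma A.1(ii).

LEMMA A.3. (i) *Let $u$ be a fit of $Y\in\mathbb D$ on a box containing $B_R$, with $|u-\ell|\le R/8$ on $B_R$. Then $z=u(0+)$ satisfies*
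$$z\le\max\{T_{D-x}(Y)(0),\,c(x)\}\qquad\text{for all }x\text{ interior to }D.\tag{18}$$

(ii) *Every number $z$ satisfying (18) is at most $W_R^+(Y)$. Moreover $W_R^+(Y)\ge-R/2$.*

(iii) *If $Y=\ell+\xi$ with $\xi$ stationary, then $EW_R^+(Y)\le2^dd!\,e(R)$.*

*The reflected statements hold for $W_R^-$.*

PROOF. (i) The box $Q'=D-x$ lies in $B_R$ and has upper corner $-x$. Let $c\ge c(x)$ and $V=\{u>c\}\cap(-\infty,-x]$. On the lower faces of $Q'$,
$$u\le\ell(-x)-R+R/8<c.$$
The segment argument in the proof of Lemma A.2 therefore shows that $V\subset Q'$.

Let $V'=\{T_{Q'}(Y)\ge c\}$, the largest maximizer in $Q'$. The set $V\setminus V'$ is the intersection of $\{u>c\}$ with the lower set generated by $Q'\setminus V'$. By (5), $(Y-c\lambda)(V\setminus V')\ge0$. Thus $V\cup V'$ is also a maximizer in $Q'$, so $V\subset V'$ up to a null set.

It follows that $u\le\max\{T_{Q'}(Y),c(x)\}$ almost everywhere on $Q'$. Taking right-hand limits at the origin gives (18).

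(ii) By (18),
$$\big(T_{D-x}(Y)(0)-c(x)\big)_+\ge(z-c(x))_+\ge z\mathbb 1_\Delta(x)+(-c(x))_+.$$
Integrate over $D$. The second claim holds because $(-c(x))_+\le(R/2)\mathbb 1_\Delta(x)$.

(iii) By stationarity, $T_{D-x}(Y)(0)+\ell(x)$ has the same law as $T_D(Y)(x)$. Fubini's theorem and (16) give
$$E\int_D\big(T_{D-x}(Y)(0)-c(x)\big)_+dx=E\max_U\big(Y+\tfrac R2\lambda\big)(U\cap D)\le\int_D\big(\ell+\tfrac R2\big)_+d\lambda+E\|\xi\|_D.$$
Since $\lambda(\Delta)=(R/2)^d/d!$, the claim follows. $\square$

LEMMA A.4. *In Theorem 1, if $T(Y)(0)$ is almost surely constant, then $\xi=0$.*

PROOF. Take $a=\mathbf 1$ and call the constant $z$. By stationarity $T(Y)=\ell+z$, so $u_k=T_{B_k}(Y)\to\ell+z$ locally uniformly.

Fix $b$ and $c$. By the segment argument, the sets $V_k=\{u_k>c\}\cap(-\infty,b]$ eventually lie in a fixed box. They converge in measure to the simplex $S=\{\ell+z>c\}\cap(-\infty,b]$.

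Apply (5) to each slice $\{c'<u_k\le c''\}\cap(-\infty,b]$ and sum over a fine partition of the levels. This gives $Y(V_k)\ge\int_{V_k}u_k$. In the limit, $\xi(S)\ge z\lambda(S)$.

By stationarity and continuity, $E\xi$ is a multiple of $\lambda$, and by Assumption A4 it vanishes. Hence $z\le0$, and by reflection $z=0$. Thus $\xi(S)$ is nonnegative with mean zero, so it is zero. By inclusion and exclusion, $\xi$ vanishes on boxes, and by continuity on all of $\mathcal C$. $\square$

## APPENDIX B: BOUNDS ON THE PROCESS PART

A half-open cube is *cut* by a set if it meets both the set and its complement. In a grid, a lower set cuts at most one cube on each diagonal in the direction $\mathbf 1$, and the same is true of an upper set. Therefore
$$\text{a member of }\mathcal C\text{ cuts at most }2dk^{d-1}\text{ cubes in a block of }k^d\text{ cubes.}\tag{19}$$

PROOF OF PROPOSITION 1. Let $v^{(j)}$ denote the function obtained by averaging $v=\tilde v_n$ over the dyadic cubes of side $2^{-j}$. Let $Q$ be a unit dyadic cube and $C\subset Q$. Only cubes of level $j$ that are cut by $C$ contribute to $(v^{(j+1)}-v^{(j)})(C)$. By (19) and Hölder's inequality,
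$$\|v^{(j+1)}-v^{(j)}\|_Q\le K2^{j(d-1)(1-1/p)}\Big(\sum_B|v(B)|^p\Big)^{1/p},$$
where the sum is over all cubes of level $j+1$ in $Q$.

By (6), the expectation is at most $K2^{-j\beta}$, where $\beta=H-(d-1)-1/p>0$. Since $v^{(j)}\to v$ in $L^1(Q)$,
$$\sup_nE\|\tilde v_n-\tilde v_n^{(j)}\|_Q\le K2^{-j\beta}.$$
The case $j=0$, together with (6), gives Assumption A3.

The limiting variables $\xi(B)$ form an additive family on the dyadic cubes, and they satisfy (6) by Fatou's lemma. The same estimate shows that the corresponding functions $\xi^{(j)}$ converge in $\mathbb D$ to an element $\xi$ with $E\|\xi\|_Q<\infty$. For fixed $j$ we have $\tilde v_n^{(j)}\xrightarrow{\mathcal L}\xi^{(j)}$. Assumption A1 follows from Theorem 4.2 in [6]. $\square$

LEMMA B.1. *Under Assumption A4, $e(2R)\le e(R)$ and $e(R)\to0$.*

PROOF. The first claim follows by dividing $B_{2R}$ into $2^d$ translates of $B_R$.

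For the second, divide $B_{kr}$ into $k^d$ translates $B$ of $B_r$. By (19), for every $A>0$,
$$\|\xi\|_{B_{kr}}\le\sum_B|\xi(B)|+2dk^{d-1}A+\sum_B(\|\xi\|_B-A)_+.$$
Take expectations, and let first $k$ and then $A$ tend to infinity. Since $\|\xi\|_{B_R}$ increases with $R$, we get $\limsup_Re(R)\le r^{-d}E|\xi(B_r)|$. Now let $r\to\infty$. $\square$

The next bound, and its proof by Meyer's inequalities, follow Nourdin and Nualart [23].

LEMMA B.2. *In the setting of Section 3.1, suppose $p\ge2$ and $E|\varepsilon_0|^p<\infty$. Then, for finitely supported weights,*
$$\Big\|\sum_iw_i\varepsilon_i\Big\|_{L^p}^2\le K\sum_{i,j}|w_iw_j|\,|\varrho(i-j)|^q.$$

PROOF. Represent $\zeta_i$ as an isonormal process evaluated at unit vectors $h_i$. Let $\mathsf D$ be the Malliavin derivative and $\mathsf L$ the Ornstein–Uhlenbeck generator. Consider variables $F\in L^p$ whose chaos expansion starts at order $q$ or higher. By Meyer's inequalities and the $L^p$ Poincaré inequality ([24], Section 1.5), $\|F\|_{L^p}$ is comparable to the $L^p$ norm of $\mathsf D^q(-\mathsf L)^{-q/2}F$.

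For $F=G(\zeta_i)$ this derivative is $\tilde G(\zeta_i)h_i^{\otimes q}$, with $\tilde G(\zeta_i)\in L^p$. For $F=\sum_iw_i\varepsilon_i$, its squared Hilbert norm is therefore
$$\sum_{i,j}w_iw_j\tilde G(\zeta_i)\tilde G(\zeta_j)\varrho(i-j)^q.$$
Apply Minkowski's inequality in $L^{p/2}$, followed by the Cauchy–Schwarz inequality. $\square$

For the setting of Section 4, put
$$\mu_n=n^{-1}\sum_i\delta_{X_i},\qquad \xi_n=n^{-1}\sum_i\varepsilon_i\delta_{X_i},\qquad \omega_n=n^{-1/d}(\log n)^2,$$
where $\delta_x$ is the unit mass at $x$.

LEMMA B.3. *Let the design be uniform on a box $J$ of volume one. For large $n$ there is an event $E_n$, of probability at least $1-n^{-3}$, on which $\max_i|\varepsilon_i|\le K(\log n)^{1/2}$ and*
$$\|\xi_n\|_Q+\|\mu_n-\lambda\|_Q\le Kr^{d-1}\omega_n\tag{20}$$
*for all $r\ge n^{-1/d}$ and all boxes $Q\subset J$ with sides at most $r$.*

PROOF. Choose $j_0$ with $n^{-1/d}\le2^{-j_0}<2n^{-1/d}$. By Bernstein's inequality and a union bound over $O(n)$ cubes, the following hold with the stated probability. The errors are bounded as claimed. Each dyadic cube of level $j_0$ contains at most $K\log n$ points. Each dyadic cube $B\subset J$ of level $j\le j_0$ satisfies
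$$|\xi_n(B)|+|(\mu_n-\lambda)(B)|\le K(2^{-jd}/n)^{1/2}\log n.$$

Decompose a set $C\subset Q$ in $\mathcal C$ into maximal dyadic cubes of levels at most $j_0$ and a remainder. By (19), there are at most $K(2^jr)^{d-1}$ cubes of level $j$. Since $d\ge2$, each of the $O(\log n)$ levels contributes at most $Kr^{d-1}n^{-1/d}\log n$.

The remainder is covered by $K(2^{j_0}r)^{d-1}$ cubes of level $j_0$. It contributes at most $Kr^{d-1}n^{-1/d}(\log n)^{3/2}$. $\square$

## APPENDIX C: TRUNCATION FOR INDEPENDENT ERRORS

We use the normalization in the proof of Theorem 6. Thus $J$ has volume one, $m(0)=0$ and $\nabla m(0)=\mathbf 1$.

LEMMA C.1. *For every sufficiently small $\rho>0$ there are variables $V_n^\pm$ with the following properties. They are functions of the pairs $(X_i,\varepsilon_i)$ with $X_i\in B_\rho$, and the same functions serve for any two given choices of $(m,J)$. For large $n$,*
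$$V_n^-\le\hat m(0)\le V_n^+\qquad\text{on }E_n.$$
*Moreover, $|V_n^\pm|\le K+\max_i|\varepsilon_i|$ and $\pm EV_n^\pm\le K\omega_n(\log n)^{1/2}$.*

PROOF. We construct $V_n^+$, and obtain $V_n^-$ by reflection. Take constants large enough for both choices of $(m,J)$.

Choose $K_0\ge1$ with $|m-\ell|\le K_0|\cdot|_2^2$ near zero. Choose $\rho$ so small that this holds on $B_\rho\subset J$, and that $\nabla m$ is Lipschitz on $B_\rho$ with coordinates in $[1/2,2]$. We also require
$$16K_0\rho\le1,\qquad 4dK_0^2\rho^2\le1.\tag{21}$$

*Step 1: The barriers.* On the box $A=-\rho\mathbf 1+B_{\rho/2}$, define the increasing function
$$\Gamma(x)=-d\Big(\prod_k(-x_k)\Big)^{1/d}.$$
For $x\in A_0=-\rho\mathbf 1+B_{\rho/10}$, put $\rho_x=-\Gamma(x)/d$ and
$$\phi_x(z)=\big(x_k(1-z_k/\rho_x)\big)_{k=1}^d.$$
The map $\phi_x$ preserves order and volume, and $\phi_x(0)=x$. The box $Q_x=\phi_x^{-1}(A)$ satisfies $B_{\rho/4}\subset Q_x\subset B_{3\rho/4}$. On $Q_x$ define
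$$\Gamma_x(z)=\Gamma(\phi_x(z))-\Gamma(x)=d\rho_x-d\Big(\prod_k(\rho_x-z_k)\Big)^{1/d}.$$

Then $(\Gamma_x-\ell)/d$ is the difference between the arithmetic and geometric means of the numbers $\rho_x-z_k\in(0,2\rho]$. By the inequality of Cartwright and Field [10], this difference is at least their variance divided by $4\rho$. Hence
$$\Gamma_x(z)-\ell(z)\ge\frac{|z^\perp|_2^2}{4\rho},\qquad\text{where }|z^\perp|_2^2=|z|_2^2-\ell(z)^2/d.\tag{22}$$

Let $u_x$ be the upper extension of the least squares fit to the responses $\Gamma_x(X_i)+\varepsilon_i$, $X_i\in Q_x$. Put $u_x=0$ if there are no such points.

*Step 2: A preliminary bound.* On $E_n$, uniformly in $x\in A_0$,
$$|\hat m-m|\le\alpha_n,\qquad |u_x-\Gamma_x|\le\alpha_n\qquad\text{on }B_{\rho/8},\tag{23}$$
where $\alpha_n=K\omega_n^{1/2}$.

To see this, let $g$ be $m$ or $\Gamma_x$. Centre at a point $z\in B_{\rho/8}$, subtract $g(z)$, and rescale the axes so that the gradient at $z$ becomes $\mathbf 1$. Multiply the measures by the Jacobian. All these factors are bounded above and below.

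Apply Lemma A.2 with $R_1$ a small constant and $R_0$ a large multiple of $\omega_n^{1/2}$. Condition (a) holds because $\nabla g$ is Lipschitz. The other conditions follow from (20), since $KR^{d-1}\omega_n<\theta R^{d+1}$ for $R\ge R_0$.

*Step 3: Comparison.* Put $\kappa_n=33K_0\alpha_n^2$. We claim that on $E_n$, for large $n$,
$$\hat m(0)\le u_x(0)+\kappa_n\qquad\text{for all }x\in A_0.\tag{24}$$
If not, choose $c$ with $u_x(0)+\kappa_n<c<\hat m(0)$, and put
$$S=\{z\in B_{\rho/8}:\hat m(z)>c,\ u_x(z)<c-\kappa_n\}.$$

By (23), $c<\alpha_n$ and $c-\kappa_n>-\alpha_n$. So on $S$ we have $m>-2\alpha_n$ and $\Gamma_x<2\alpha_n$. With (22), this gives $|\ell(z)|\le2\alpha_n+K_0|z|_2^2$. By (21),
$$\ell(z)^2\le8\alpha_n^2+|z|_2^2/2,\qquad\text{so that}\qquad |z|_2^2\le2|z^\perp|_2^2+16\alpha_n^2.$$
Using (21) and (22) once more, we obtain for $z\in S$
$$-4\alpha_n<m(z)-\Gamma_x(z)\le K_0|z|_2^2-4K_0|z^\perp|_2^2\le32K_0\alpha_n^2-K_0|z|_2^2.\tag{25}$$
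In particular, $S\subset B_{\rho/16}$ for large $n$.

Suppose $z\le z'\in S$ and $\hat m(z)>c$. Every point of the segment from $z$ to $z'$ that lies in $B_{\rho/8}$ belongs to $S$, and hence to $B_{\rho/16}$. The segment therefore cannot leave $B_{\rho/16}$, and $z\in S$. Thus $S$ is the intersection of $\{\hat m>c\}$ with a lower set. In the same way, it is the intersection of $\{u_x<c-\kappa_n\}$ with an upper set. By (5),
$$\sum_{X_i\in S}\big(m(X_i)+\varepsilon_i-c\big)\ge0\ge\sum_{X_i\in S}\big(\Gamma_x(X_i)+\varepsilon_i-c+\kappa_n\big).$$
This contradicts (25), provided that $S$ contains a design point.

Since $u_x$ is the upper extension, $u_x(0)=u_x(X_i)$ for some $X_i\ge0$. If $X_i\notin B_{\rho/8}$, then monotonicity, (22) and (23) give $u_x(X_i)\ge\rho/8-\alpha_n>\alpha_n$, which is impossible. Also $\hat m(X_i)\ge\hat m(0)>c$. Hence $X_i\in S$, and (24) is proved.

*Step 4: Averaging.* Let $\chi$ be a smooth probability density supported in $A_0$, and define
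$$V_n^+=\int\chi(x)u_x(0)\,dx+\kappa_n.$$
By (24), $\hat m(0)\le V_n^+$ on $E_n$. Fitted values lie in the range of the responses, which gives the bound on $|V_n^+|$.

Consider an auxiliary sample of $n$ uniform points in a box of volume one containing $A$. Let $u$ be the upper extension of the fit to the responses $\Gamma(X_i)+\varepsilon_i$, $X_i\in A$. Because $\phi_x$ preserves order and volume, $u_x(0)$ has the same law as $u(x)-\Gamma(x)$. Thus
$$EV_n^+=E\int\chi\,(u-\Gamma)\,d\lambda+\kappa_n.\tag{26}$$

Choose $\eta>0$ such that $w=\Gamma-\eta\chi$ is increasing on $A$. The projection inequality
$$\sum_{X_i\in A}\big(\Gamma(X_i)+\varepsilon_i-u(X_i)\big)\big(w(X_i)-u(X_i)\big)\le0$$
yields
$$\eta\int\chi\,(u-\Gamma)\,d\mu_n\le\int_A(u-w)\,d\xi_n.\tag{27}$$

For a bounded increasing function $f$ and a signed measure $\nu$, integration over level sets gives
$$\Big|\int_Af\,d\nu\Big|\le3\sup_A|f|\,\|\nu\|_A.$$
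On the event $E_n$ for the auxiliary sample, $|u|\le K(\log n)^{1/2}$. By (20), the right-hand side of (27) is then at most $K\omega_n(\log n)^{1/2}$.

Both $\chi$ and $u-\Gamma$ are differences of nonnegative increasing functions. Their product is thus a signed sum of four increasing functions, each bounded by $K(\log n)^{1/2}$. By (20), replacing $\mu_n$ with $\lambda$ in (27) costs at most $K\omega_n(\log n)^{1/2}$.

The complement of $E_n$ contributes at most $Kn^{-3/2}(\log n)^{1/2}$ to (26). Since $\kappa_n\le K\omega_n$, we conclude that $EV_n^+\le K\omega_n(\log n)^{1/2}$. $\square$

## REFERENCES

[1] AIZENMAN, M. and WEHR, J. (1990). Rounding effects of quenched randomness on first-order phase transitions. *Comm. Math. Phys.* **130** 489–528.

[2] ANEVSKI, D. and HÖSSJER, O. (2006). A general asymptotic scheme for inference under order restrictions. *Ann. Statist.* **34** 1874–1930.

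[3] ANEVSKI, D. and PASTUKHOV, V. (2017). The asymptotic distribution of the isotonic regression estimator over a general countable pre-ordered set. arXiv:1709.03807.

[4] BAGCHI, P., BANERJEE, M. and STOEV, S. (2014). Inference for monotone trends under dependence. arXiv:1401.3034.

[5] BAGCHI, P. and DHAR, S. S. (2018). A study on the least square estimator of multiple isotonic regression function. SFB 823 Discussion Paper 5/2018.

[6] BILLINGSLEY, P. (1968). *Convergence of Probability Measures*. Wiley, New York.

[7] BOLLOBÁS, B. and WINKLER, P. (1988). The longest chain among random points in Euclidean space. *Proc. Amer. Math. Soc.* **103** 347–353.

[8] BRUNK, H. D. (1970). Estimation of isotonic regression. In *Nonparametric Techniques in Statistical Inference* 177–197. Cambridge Univ. Press.

[9] CAFFARELLI, L. A., SOUGANIDIS, P. E. and WANG, L. (2005). Homogenization of fully nonlinear, uniformly elliptic and parabolic partial differential equations in stationary ergodic media. *Comm. Pure Appl. Math.* **58** 319–361.

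[10] CARTWRIGHT, D. I. and FIELD, M. J. (1978). A refinement of the arithmetic mean–geometric mean inequality. *Proc. Amer. Math. Soc.* **71** 36–38.

[11] CHATTERJEE, S., GUNTUBOYINA, A. and SEN, B. (2018). On matrix estimation under monotonicity constraints. *Bernoulli* **24** 1072–1100.

[12] DEDECKER, J., MERLEVÈDE, F. and PELIGRAD, M. (2011). Invariance principles for linear processes with application to isotonic regression. *Bernoulli* **17** 88–113.

[13] DEMBIN, B., ELBOIM, D., HADAS, D. and PELED, R. (2024). Minimal surfaces in random environment. arXiv:2401.06768.

[14] DENG, H., HAN, Q. and ZHANG, C.-H. (2021). Confidence intervals for multiple isotonic regression and other monotone models. *Ann. Statist.* **49** 2021–2052.

[15] DOBRUSHIN, R. L. and MAJOR, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. *Z. Wahrsch. Verw. Gebiete* **50** 27–52.

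[16] DUDLEY, R. M. (1979). Lower layers in $\mathbb R^2$ and convex sets in $\mathbb R^3$ are not GB classes. In *Probability in Banach Spaces II. Lecture Notes in Math.* **709** 97–102. Springer, Berlin.

[17] FOKIANOS, K., LEUCHT, A. and NEUMANN, M. H. (2017). On integrated $L^1$ convergence rate of an isotonic regression estimator for multivariate observations. arXiv:1710.04813.

[18] GROENEBOOM, P. (1989). Brownian motion with a parabolic drift and Airy functions. *Probab. Theory Related Fields* **81** 79–109.

[19] HAN, Q., WANG, T., CHATTERJEE, S. and SAMWORTH, R. J. (2019). Isotonic regression in general dimensions. *Ann. Statist.* **47** 2440–2471.

[20] HAN, Q. and ZHANG, C.-H. (2020). Limit distribution theory for block estimators in multiple isotonic regression. *Ann. Statist.* **48** 3251–3282.

[21] HANSON, D. L., PLEDGER, G. and WRIGHT, F. T. (1973). On consistency in monotonic regression. *Ann. Statist.* **1** 401–421.

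[22] KUCHIBHOTLA, A. K., BALAKRISHNAN, S. and WASSERMAN, L. (2024). The HulC: Confidence regions from convex hulls. *J. R. Stat. Soc. Ser. B* **86** 586–622.

[23] NOURDIN, I. and NUALART, D. (2020). The functional Breuer–Major theorem. *Probab. Theory Related Fields* **176** 203–218.

[24] NUALART, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, Berlin.

[25] PRAKASA RAO, B. L. S. (1969). Estimation of a unimodal density. *Sankhyā Ser. A* **31** 23–36.

[26] REN, H. (2026). Statistical inference for additive monotone models under the fixed lattice design. arXiv:2609.08448.

[27] ROBERTSON, T., WRIGHT, F. T. and DYKSTRA, R. L. (1988). *Order Restricted Statistical Inference*. Wiley, Chichester.
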